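\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
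\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group, with maximal torus $T$ and
maximal unipotent subgroup $U$. The affine $G$-schemes $X$ having a
given multiplicity-finite quotient $Y=X//U$ are classified by the
moduli scheme $\M_Y$ of Alexeev and Brion. We prove that all their
families are induced, in a unique way, from a parabolic subgroup
determined by the depth of $Y$ along the walls of the Weyl chamber.
When this is a Borel subgroup, $\M_Y$ is defined by the Serre
relations in a space of vector fields on $Y$. We deduce Murphy's law
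for every fixed $G$ of semisimple rank at least two: any affine scheme
of finite type over $\bQ$ is, up to a smooth factor, an open subscheme
of some $\M_Y$. Here $Y$ is a $T$-module, and the varieties
classified have at worst one rational singular point. We also realize
every affine cone as a scheme $\M_Y$, with $Y$ a variety of
complexity one.
\end{abstract}

\title[Parabolic induction and Murphy's law]
{Parabolic induction and Murphy's law for moduli of affine
schemes with reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Highest weight theory attaches to an affine variety $X$, with an
action of a connected reductive group $G$, a simpler object: the
quotient $Y=X//U$ by a maximal unipotent subgroup, on which only a
maximal torus $T$ acts. The classification of affine $G$-varieties
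then amounts to finding all $X$ of a given \emph{type} $Y$. When the
weight spaces of $k[Y]$ are finite-dimensional, Alexeev and Brion
\cite{AB05} constructed a fine moduli scheme $\M_Y$ for this problem.
It is affine of finite type, and $T$ contracts it to one point.

Much is known about $\M_Y$ when $Y$ is a toric variety under $T$,
that is, when the varieties $X$ are spherical. Then $\M_Y$ consists of
finitely many $T$-orbits \cite{AB05}, and at most one of them
represents a nonsingular variety, by a theorem of Losev \cite{Los09}.
Following the cases treated in \cite{Jan07}, \cite{BCF08} and
\cite{BVS16}, Avdeev and Cupit-Foutou proved that all irreducible
components of $\M_Y$ are affine spaces, although $\M_Y$ may be
reducible or non-reduced \cite{ACF18a}, \cite{ACF18b}. For arbitrary
$Y$, the nonsingular varieties of type $Y$ are still rigid and finite
in number \cite[Corollary 2.9]{AB05}. This paper deals with two
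questions that remain for general $Y$: how to write equations for
$\M_Y$, and which schemes are obtained.

We first show that the theory reduces to those walls of the Weyl
chamber along which $Y$ has depth at most two. Each simple root
$\alpha$ defines an ideal $\fa_\alpha\subset k[Y]$, the sum of the
weight spaces that lie off the wall of $\alpha$. The simple roots such
that $\fa_\alpha$ has depth at most two are those of a Levi subgroup
of a parabolic subgroup $P$. We prove that induction from $P$ to $G$
identifies the moduli scheme of affine $P$-schemes of type $Y$ with
$\M_Y$ (Theorem \ref{main}). This holds for any complexity, and
for non-reduced $Y$. If $P$ is a Borel subgroup, then a point of
$\M_Y$ is just a family of vector fields on $Y$, one of each weight
$-\alpha$, subject to the Serre relations (Corollary \ref{serre}).

Parabolic induction is a standard tool for spherical varieties
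\cite{Lun01}, and induction of toric varieties from a Borel subgroup
appears in Luna's approach to strongly solvable spherical subgroups,
see \cite{Avd15}. Our proof does not use the theory of spherical
varieties. It combines Bott's theorem with two classical arguments of
deformation theory: that of Horikawa on the stability of morphisms
\cite{Hor74}, and that of Schlessinger on subsets of depth three
\cite{Sch71}.

These equations allow us to answer the second question. Fix any $G$
of semisimple rank at least two, for instance $\SL(3)$. We show that
every affine scheme $Z$ of finite type over $\bQ$ occurs as an open
subscheme of some $\M_Y$, up to a factor which is a group of
automorphisms of $Y$. The points of $Z$ then correspond to pairwise
non-isomorphic $G$-varieties (Theorem \ref{murphy}). So the schemes
$\M_Y$ satisfy Murphy's law, in the sense of Vakil \cite{Vak06}.

The $G$-varieties involved are very well behaved. Their algebras of
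$U$-invariants are polynomial rings; they are normal, with rational
singularities, and nonsingular outside one point. Thus the rigidity of
nonsingular varieties is lost completely once a single singular point
is allowed. The same conclusion follows for invariant Hilbert schemes,
at points representing such varieties. For a torus, Murphy's law is
known on multigraded Hilbert schemes at non-reduced subschemes of
finite length \cite{Erm12}. As in the theorem of Mn\"ev \cite{Mne88},
we encode equations by the plane constructions of von Staudt. We only
need an easy version of these, which is proved below.

Finally, we show that no constraint survives in complexity one if
normality is dropped. For $G=\SL(2)\times\bG_m$, the affine cone
defined by any homogeneous ideal is isomorphic to $\M_Y$, for some
variety $Y$ of dimension three (Theorem \ref{cone}).

Two problems are not solved here. We give no equations for the
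contribution of the walls of depth at most two. Also, the normal
varieties of Theorem \ref{murphy} have unbounded complexity, and we do
not know whether Murphy's law holds for normal varieties of bounded
complexity, or for those having a dense orbit.


\section{Parabolic induction of moduli schemes}

\subsection{Notation and preliminaries}

The ground field $k$ is algebraically closed of characteristic zero.
Algebras are commutative, modules over algebraic groups are rational,
and tensor products are over $k$ unless otherwise indicated.

We fix a connected reductive group $G$ and opposite Borel subgroups
$B=TU$, $B^-=TU^-$. The simple roots form the set $\Pi$, the dominant
weights form the set $\Lambda^+$, and $\rho$ is half the sum of the
positive roots. The \emph{height} $\hgt(\mu)$ of a weight $\mu$ is its
pairing with half the sum of the positive coroots. It equals $1$ on
$\Pi$, and is non-negative on $\Lambda^+$. We write $V(\lambda)$ for
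the simple $G$-module of highest weight $\lambda$, and $v_\lambda$ for
a highest weight vector.

Throughout, $Y=\Spec(A)$, where
$A=\bigoplus_{\lambda\in\Lambda^+}A_\lambda$ is a finitely generated
$T$-algebra with finite-dimensional weight spaces. Let $C$ be a
finitely generated $k$-algebra. A \emph{$G$-algebra of type $Y$ over
$C$} is a $C$-algebra $R$ with a $C$-linear action of $G$, together
with an isomorphism $R^U\simeq C\otimes A$ of $T$-algebras over $C$.
As a module,
$$
R=C\otimes\bigoplus_{\lambda\in\Lambda^+}A_\lambda\otimes V(\lambda).
$$
So $R$ is free over $C$, and is determined by the components
$m_{\lambda,\mu}^\nu$ of its multiplication. It is generated by any
$G$-submodule that contains generators of $A$.

\begin{definition}
An affine $T$-scheme of finite type is \emph{conical} if its
coordinate ring is generated by eigenvectors with weights in
$\bN\Pi\setminus\{0\}$. Its \emph{vertex} is the common zero of these
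eigenvectors.
\end{definition}

The vertex is the only fixed point, and lies in every non-empty closed
$T$-stable subset. We will use the following results from
\cite[Theorems 1.12, 2.7, Propositions 2.10, 2.11]{AB05}.

\begin{theorem}[Alexeev--Brion]\label{ab}
The functor sending $C$ to the set of isomorphism classes of
$G$-algebras of type $Y$ over $C$ is represented by an affine scheme
$\M_Y$ of finite type. The orbits of $\Aut^T(Y)$ in $\M_Y$ correspond
to the isomorphism classes of affine $G$-schemes $X$ with
$X//U\simeq Y$. For the action of $T$ through $\Aut^T(Y)$, the scheme
$\M_Y$ is conical: its coordinate ring is generated by the
coefficients of the $m_{\lambda,\mu}^\nu$ with $\nu\neq\lambda+\mu$,
which have weight $\lambda+\mu-\nu$.
\end{theorem}

The vertex of $\M_Y$ is the \emph{horospherical} scheme
$X_0=\Spec(R_0)$.

By an \emph{Artin ring} we mean a finite-dimensional local
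$k$-algebra. A point of a conical scheme with values in such a ring is
\emph{centered} if it is supported at the vertex.

\begin{lemma}\label{formal}
Let $\varphi:N\to M$ be an equivariant morphism of conical schemes. If
$\varphi$ is bijective on centered points with values in each Artin
ring, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mathfrak m$, $\mathfrak n$ be the ideals of the vertices. By
assumption, $\varphi$ induces an isomorphism of completed local rings,
and hence isomorphisms $k[M]/\mathfrak m^r\to k[N]/\mathfrak n^r$ for
all $r$. All weights of $\mathfrak m^r$ and of $\mathfrak n^r$ have
height at least $r$. So $k[M]\to k[N]$ is bijective on every weight
space.
\end{proof}

Given $I\subseteq\Pi$, let $P=LQ$ be the parabolic subgroup containing
$B^-$ whose Levi subgroup $L\supseteq T$ has simple roots
$\Pi\setminus I$. Here $Q$ is the unipotent radical, with Lie algebra
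$\fq$. Put $U_L=U\cap L$ and $B_L^-=B^-\cap L$, and denote the simple
$L$-modules by $V_L(\lambda)$. A $P$-module $S$ defines a
$G$-linearized quasi-coherent sheaf $\cL(S)$ on $G/P$. Its space of
global sections is
$$
\Ind(S)=\{f:G\to S ~\vert~ f(gp)=p^{-1}f(g)
\text{ for } g\in G,~p\in P\}.
$$
If $S$ is a $P$-algebra, then $\Ind(S)$ is the algebra of regular
functions on the associated bundle $G\times^P\Spec(S)$.

\begin{lemma}\label{ind}
Let $S$ be a $P$-module such that all weights of $S^{U_L}$ are in
$\Lambda^+$. Then $H^i(G/P,\cL(S))=0$ for $i>0$, and evaluation at the
identity is an isomorphism $\Ind(S)^U\to S^{U_L}$.
\end{lemma}

\begin{proof}
If $S$ is simple, then $S=V_L(\lambda)$ with $\lambda\in\Lambda^+$,
and $Q$ acts trivially. By the Borel--Weil--Bott theorem, the higher
cohomology vanishes and $\Ind(S)=V(\lambda)$. The evaluation is the
projection
$$
\mathrm{pr}:V(\lambda)\to V(\lambda)/\fq V(\lambda)=V_L(\lambda),
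$$
so both assertions hold. They extend to finite-dimensional $S$ by
induction on the length, and to all $S$ by direct limits.
\end{proof}


\subsection{Moduli of affine $P$-schemes of type $Y$}

\begin{definition}
A \emph{$P$-algebra of type $Y$ over $C$} is a $C$-algebra $S$ with a
$C$-linear action of $P$, together with an isomorphism
$S^{U_L}\simeq C\otimes A$ of $T$-algebras over $C$.
\end{definition}

Forgetting the action of $Q$ yields a $C$-point of the moduli scheme
$\M_Y^L$, which Theorem \ref{ab} attaches to the reductive group $L$.
We write $S_0=\bigoplus_\lambda A_\lambda\otimes V_L(\lambda)$ for the
horospherical $L$-algebra of type $Y$, and we let $Q$ act trivially
on it.

\begin{proposition}\label{rep}
The functor of isomorphism classes of $P$-algebras of type $Y$ is
represented by a conical scheme $\N_Y^P$, with vertex $S_0$. Induction
defines an $\Aut^T(Y)$-equivariant morphism
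$$
\Ind:\N_Y^P\to\M_Y.
$$
\end{proposition}

\begin{proof}
Let $S$ be an $L$-algebra of type $Y$ over $C$. We claim that the
extensions of the $L$-action to $P$ correspond to the $L$-equivariant
homomorphisms of Lie algebras $\fq\to\Der_C(S)$. Indeed, let $\eta$ be
a one-parameter subgroup of $T\cap[G,G]$ which is positive on $I$ and
zero on $\Pi\setminus I$. It is central in $L$ and non-negative on
$\Lambda^+$, so it defines a non-negative grading of $S$. Under any
homomorphism as above, $\fq$ lowers degrees strictly. Hence it acts
locally nilpotently, and its action integrates to $Q$. This proves
the claim.

Choose a finite sum $E$ of isotypical components of the $L$-module
$S_0$ that contains generators of $A$. Then $C\otimes\Sym(E)\to S$ is
surjective. Its kernel commutes with base change, since $S$ is free
over $C$. An action of $\fq$ is determined by an element
$$
\delta\in\Hom^L(\fq\otimes E,S)=C\otimes\Hom^L(\fq\otimes E,S_0),
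$$
and $\Hom^L(\fq\otimes E,S_0)$ is finite-dimensional. Conversely,
$\delta$ comes from an action if and only if the associated
derivations $C\otimes\Sym(E)\to S$ vanish on the kernel, and the
resulting derivations of $S$ satisfy the commutation relations of
$\fq$. These are closed conditions. So our functor is represented by
a closed subscheme
$$
\N_Y^P\subseteq\M_Y^L\times\Hom^L(\fq\otimes E,S_0).
$$

A coefficient of the component of $\delta$ that maps
$\fq\otimes A_\lambda\otimes V_L(\lambda)$ to $A_\mu\otimes V_L(\mu)$
has weight $\lambda-\mu$. Such a component exists only if
$\lambda-\mu\in\bN\Pi\setminus\{0\}$, since the weights of $\fq$ are
negative roots. As $\M_Y^L$ is conical, so is $\N_Y^P$. The last
assertion follows from Lemma \ref{ind}.
\end{proof}

In particular, $\Ind$ sends the vertex to the vertex, that is,
$\Ind(S_0)=R_0$.


\subsection{The induction theorem}

For $\alpha\in\Pi$, put
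$$
\fa_\alpha=\bigoplus_{\langle\lambda,\alpha^\vee\rangle>0}A_\lambda.
$$
This is a proper ideal of $A$. Its depth is the length of a maximal
$A$-regular sequence contained in it. If $Y$ is a Cohen--Macaulay
variety, this is the codimension of its zero set.

\begin{theorem}\label{main}
Assume that $\depth(\fa_\alpha)\ge 3$ for all $\alpha\in I$. Then the
morphism $\Ind:\N_Y^P\to\M_Y$ is an isomorphism.
\end{theorem}

\begin{proof}
We may assume that $I$ is not empty. The ideal
$\fa=\bigcap_{\alpha\in I}\fa_\alpha$ has depth at least $3$, by
\cite[Proposition 1.2.10]{BH93}. So the local cohomology groups
$H^i_\fa(A)$ vanish for $i\le 2$. For the complement $Y^\circ$ of the
zero set of $\fa$, this means that
\begin{equation}\label{depthY}
H^0(Y^\circ,\cO)=A,\qquad H^1(Y^\circ,\cO)=0.
\end{equation}

Put $F=\Spec(S_0)$. Each weight vector $a\in\fa$ is a function on $F$,
and also on $X_0$. Letting $a$ run over all such vectors, we define
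open subsets
$$
F^\circ=\bigcup_a L\cdot F_a\subseteq F,\qquad
X^\circ=\bigcup_a G\cdot(X_0)_a\subseteq X_0,
$$
where the subscript $a$ denotes the locus where $a$ does not vanish.
We will check the assumption of Lemma \ref{formal}, in five steps.

\medskip

\noindent
\emph{Step 1.} We have
\begin{equation}\label{depthF}
H^0(F^\circ,\cO)=S_0,\qquad H^1(F^\circ,\cO)=0.
\end{equation}

Let $B_L^-$ act on $Y$ through $T$. Then $S_0$ is the algebra of
regular functions on $L\times^{B_L^-}Y$, and the structure sheaf of
this scheme has no higher cohomology, by Lemma \ref{ind} for $L$. As
$F$ is affine, the natural morphism $p:L\times^{B_L^-}Y\to F$
satisfies $p_*\cO=\cO_F$ and $R^ip_*\cO=0$ for $i>0$.

A weight vector $a\in A$ pulls back to a function
$(l,y)\mapsto f(l)a(y)$, where $f\in k[L]$ equals $1$ at the identity.
Therefore $p^{-1}(F^\circ)=L\times^{B_L^-}Y^\circ$. We project this
scheme to $L/B_L^-$, and use \eqref{depthY} in the Leray spectral
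sequence. For $i=0,1$, we obtain
$$
H^i(F^\circ,\cO)=H^i(L\times^{B_L^-}Y^\circ,\cO)=H^i(L/B_L^-,\cL(A)).
$$
This yields \eqref{depthF}.

\medskip

\noindent
\emph{Step 2.} The natural morphism $q:G\times^PF\to X_0$ maps
$G\times^PF^\circ$ isomorphically onto $X^\circ$.

Consider a non-zero $a\in\fa$ of weight $\lambda$. Viewed in
$\Ind(S_0)$, it is the map
$$
G\to a\otimes V_L(\lambda),\qquad
g\mapsto a\otimes\mathrm{pr}(g^{-1}v_\lambda).
$$
Assume that this map is non-zero at some point of a Bruhat cell $UwP$.
Then $w^{-1}\lambda$ is a weight of $V_L(\lambda)$. Having the same
length as $\lambda$, it is conjugate to $\lambda$ under the Weyl group
$W_L$ of $L$. The stabilizer of $\lambda$ is contained in $W_L$, since
$\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in I$. Hence
$w\in W_L$.

So $q^{-1}((X_0)_a)$ lies over the open cell of $G/P$. It is then a
principal open subset of an affine scheme, and hence is affine. Its
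coordinate ring is $R_0[1/a]$, since $R_0$ is the algebra of regular
functions on $G\times^PF$. Thus, $q$ is an isomorphism over $(X_0)_a$.
By equivariance, it is an isomorphism over $X^\circ$. Finally, the
restrictions to $F$ of the $G$-translates of $a$ span the same space
as its $L$-translates. This shows that
$q^{-1}(X^\circ)=G\times^PF^\circ$.

\medskip

\noindent
\emph{Step 3.} Let $\pi:X^\circ\to G/P$ be the resulting projection,
and $\cT$ the tangent sheaf of $G/P$. Then
\begin{equation}\label{bott}
H^0(X^\circ,\pi^*\cT)^G=H^1(X^\circ,\pi^*\cT)^G=0.
\end{equation}

By \eqref{depthF}, we have $\pi_*\cO=\cL(S_0)$ and $R^1\pi_*\cO=0$.
Thus, for $i=0,1$,
\begin{align*}
H^i(X^\circ,\pi^*\cT)
&=\bigoplus_\lambda A_\lambda\otimes
H^i(G/P,\cL(V_L(\lambda)\otimes\fg/\fp))\\
&=\bigoplus_\lambda A_\lambda\otimes
H^i(G/B^-,\cL(k_\lambda\otimes\fg/\fp)),
\end{align*}
where $k_\lambda$ is the line of weight $\lambda$. The $B^-$-module
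$k_\lambda\otimes\fg/\fp$ has a filtration with quotients
$k_{\lambda+\beta}$, where $\beta$ is a positive root. All these
weights have positive height. On the other hand, by Bott's theorem
\cite{Bot57}, $H^i(G/B^-,\cL(k_\mu))$ contains the trivial module only
if $\mu=w\rho-\rho$ for some $w$. In that case $\hgt(\mu)\le 0$. This
proves \eqref{bott}.

\medskip

\noindent
\emph{Step 4.} Let $C$ be an Artin ring and $R$ a centered $C$-point
of $\M_Y$. Let $\cX^\circ$ be the open subscheme of $\Spec(R)$
supported on $X^\circ$. Then $\pi$ extends to a unique $G$-equivariant
morphism $\widetilde\pi:\cX^\circ\to G/P$.

We argue by induction on the length of $C$. Choose an ideal of $C$ of
dimension one, and assume the assertion for the quotient ring. As
$G/P$ is nonsingular, the morphism defined over that quotient extends
locally to $\cX^\circ$. As $R$ is flat over $C$, the local extensions
form a torsor under $\pi^*\cT$. The group $G$ acts compatibly on this
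torsor. In other words, there is an exact sequence of $G$-linearized
sheaves
$$
0\to\pi^*\cT\to\cE\to\cO_{X^\circ}\to 0
$$
such that the extensions are the sections of $\cE$ lifting $1$.

The associated long exact sequence consists of rational $G$-modules,
so it remains exact after taking invariants. By \eqref{bott}, the map
$$
H^0(X^\circ,\cE)^G\to H^0(X^\circ,\cO)^G
$$
is bijective. So there is exactly one equivariant extension.

\medskip

\noindent
\emph{Step 5.} The morphism $\Ind$ is bijective on centered
$C$-points.

With the notation of Step 4, let $\cW$ be the fiber of $\widetilde\pi$
at the base point. Then $\cX^\circ=G\times^P\cW$. So $\cW$ is a
$P$-scheme, flat over $C$, with special fiber $F^\circ$. Put
$S=H^0(\cW,\cO)$.

By \eqref{depthF} and induction on the length,
$H^1(\cW,\cO\otimes_CM)=0$ for every finite $C$-module $M$. Hence the
functor $M\mapsto H^0(\cW,\cO\otimes_CM)$ is exact, and therefore
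equals $M\mapsto S\otimes_CM$. It follows that $S$ is flat over $C$,
and that $S\otimes_Ck=S_0$. Decomposing $S$ under $L$, we see that
$S^{U_L}$ is flat over $C$, with special fiber $A$.

The restriction $R\to S$ is a homomorphism of $P$-algebras. It induces
a map
$$
C\otimes A=R^U\to S^{U_L}
$$
of flat $C$-modules, which is the identity on the special fiber. This
map is an isomorphism, since the maximal ideal of $C$ is nilpotent. So
$S$ is a centered $C$-point of $\N_Y^P$. The homomorphism of
$G$-algebras $R\to\Ind(S)$ adjoint to the restriction is bijective on
$U$-invariants, by Lemma \ref{ind}. Hence it is bijective. This proves
surjectivity.

Now assume that $R=\Ind(S')$ for a centered $C$-point $S'$ of
$\N_Y^P$. Let $\cF^\circ$ be the open subscheme of $\Spec(S')$
supported on $F^\circ$. The natural map
$G\times^P\cF^\circ\to\cX^\circ$ is a morphism of flat $C$-schemes,
and an isomorphism on special fibers by Step 2. So it is an
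isomorphism. The uniqueness in Step 4 now yields $\cW=\cF^\circ$. The
restriction $S'\to H^0(\cF^\circ,\cO)=S$ is a homomorphism of
$P$-algebras which is the identity on $C\otimes A$, and hence an
isomorphism. This proves injectivity.
\end{proof}


\subsection{Equations of $\M_Y$}

Denote by $\Der(A)_\mu$ the space of those derivations of $A$ that
send each $A_\lambda$ to $A_{\lambda+\mu}$. It is finite-dimensional,
since a derivation is determined by its values on generators.

\begin{corollary}\label{serre}
Assume that $\depth(\fa_\alpha)\ge 3$ for all $\alpha\in\Pi$. Then
$\M_Y$ is isomorphic, equivariantly for $\Aut^T(Y)$, to the scheme of
all families
$(D_\alpha)\in\prod_{\alpha\in\Pi}\Der(A)_{-\alpha}$ such that
$$
\ad(D_\alpha)^{1-\langle\beta,\alpha^\vee\rangle}(D_\beta)=0
\qquad(\alpha,\beta\in\Pi,~\alpha\neq\beta).
$$
If, moreover, $G$ has semisimple rank one, then $\M_Y$ is an affine
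space.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $I=\Pi$, so that $P=B^-$ and $L=T$. By
the proof of Proposition \ref{rep}, a $C$-point of $\N_Y^P$ is a
$T$-equivariant homomorphism from the Lie algebra of $U^-$ to
$\Der_C(C\otimes A)$. This Lie algebra has a presentation by
generators of weights $-\alpha$, $\alpha\in\Pi$, and by the Serre
relations.
\end{proof}

The assumption holds if $Y$ is a $T$-module of dimension at least
three such that all weights of $Y^*$ are regular dominant. Indeed,
each $\fa_\alpha$ is then the ideal of the origin.

\medskip

\noindent
{\sl Example 1}. The bound on the depth cannot be lowered. Let
$G=\SL(2)$ act on $X=G$ by multiplication. Then $A$ is a polynomial
ring in two variables of weight $\alpha/2$. Here $\fa_\alpha$ has
depth two and $\Der(A)_{-\alpha}=0$, so that $\N_Y^{B^-}$ is a point.
But $X$ is not horospherical, so that $\M_Y$ is not a point.

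\medskip

\noindent
{\sl Example 2}. Let $G=\SL(2)\times\SL(2)\times\bG_m$, with simple
roots $\alpha$, $\beta$. Let $\lambda$ be a regular dominant weight of
degree one on $\bG_m$. Take $A=k[x,y,z]$, where the variables have
weights $\lambda$, $\lambda+\alpha$, $\lambda+\alpha+\beta$. Then
$D_\alpha=sx\partial_y$ and $D_\beta=ty\partial_z$ for scalars $s$,
$t$. Their bracket is $stx\partial_z$, so that $\M_Y$ is the union of
two lines meeting transversally.


\section{Murphy's law for varieties with free covariants}

\subsection{Plane configurations}

We begin by turning polynomial equations into linear dependence
relations between vectors of $k^3$. These vectors are not required to
be in general position, which makes the von Staudt construction
very short.

\begin{definition}\label{conf}
A \emph{configuration} consists of a set $J=\{1,\ldots,n\}$ with
$n\ge4$, a finite family $\Theta$ of ordered triples of distinct
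elements of $J$, and a map $\iota:J\to\{1,2,3\}$ such that
$\iota(j)=j$ for $j\le 3$.

A \emph{realization} over $C$ consists of vectors $a_j\in C^3$
($j\in J$) and of scalars $b_{\tau j}\in C$ ($\tau\in\Theta$,
$j\in\tau$) such that:

\noindent
(i) $\sum_{j\in\tau}b_{\tau j}a_j=0$ for all $\tau\in\Theta$.

\noindent
(ii) $b_{\tau j}=1$ if $j$ is the first element of $\tau$.

\noindent
(iii) $(a_1,a_2,a_3)$ is the standard basis, $a_4=(1,1,1)$, and the
coordinate of index $\iota(j)$ of each $a_j$ equals $1$.
\end{definition}

\begin{lemma}\label{staudt}
For any affine scheme $Z$ of finite type over $\bQ$, there is a
configuration whose functor of realizations is represented by $Z_k$.
\end{lemma}

\begin{proof}
Write each equation of $Z$ as an equality of two polynomials with
coefficients in $\bN$. Introduce one variable for each addition and
each multiplication needed to evaluate them. Then $Z$ is defined in
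variables $t_1,\ldots,t_r$ by $t_1=0$, $t_2=1$, and finitely many
equations of the form
\begin{equation}\label{ternary}
t_l=t_it_j+t_h,
\end{equation}
where indices may coincide. For instance, $t_l=t_h$ is written
$t_l=t_1t_1+t_h$.

Denote the first four vectors by $e_1,e_2,e_3,u$. We describe the
other vectors together with the triples, writing
$a\in\langle a',a''\rangle$ for the triple $(a,a',a'')$. The
normalized coordinate is the first one, except for the vectors called
$q'$, for which it is the second one.

For each variable $t_i$, introduce a vector
$p_i\in\langle e_1,u\rangle$. In any realization, $p_i=(1,t_i,t_i)$
for a unique $t_i\in C$. The further triples
$p_1\in\langle e_1,e_2\rangle$ and $p_2\in\langle u,e_2\rangle$
express that $t_1=0$ and $t_2=1$.

For each equation \eqref{ternary}, introduce four new vectors
$q,q',q'',q'''$ and the triples in the left column below. Row by row,
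these triples are equivalent to the values in the right column.
$$
\begin{array}{ll}
q\in\langle u,e_3\rangle,\quad q\in\langle p_i,e_2\rangle
& \qquad q=(1,1,t_i),\\[2pt]
q'\in\langle e_2,e_3\rangle,\quad q'\in\langle e_1,q\rangle
& \qquad q'=(0,1,t_i),\\[2pt]
q''\in\langle e_1,e_3\rangle,\quad q''\in\langle p_h,e_2\rangle
& \qquad q''=(1,0,t_h),\\[2pt]
q'''\in\langle p_j,e_3\rangle,\quad q'''\in\langle q'',q'\rangle
& \qquad q'''=(1,t_j,t_it_j+t_h).
\end{array}
$$
One more triple, $q'''\in\langle p_l,e_2\rangle$, is then equivalent
to \eqref{ternary}.

Each pair of vectors between brackets has a minor of size two equal to
$\pm1$, for all values of the $t_i$ in $C$. So the scalars
$b_{\tau j}$ are determined by the vectors. Thus, the realizations
over $C$ correspond bijectively and functorially to the points
of $Z(C)$.
\end{proof}


\subsection{The $T$-module attached to a configuration}

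We now assume that $G$ has semisimple rank at least two. Choose
distinct simple roots $\alpha$, $\beta$, and put
$m=1-\langle\beta,\alpha^\vee\rangle$, so that $1\le m\le4$.

Given a configuration, let $A$ be the polynomial ring in the variables
listed below. We grade it by the group $\bZ^{n+1}\oplus\bZ\Pi$, where
$\bZ^{n+1}$ has basis $\epsilon_0,\epsilon_1,\ldots,\epsilon_n$.
$$
\begin{array}{lll}
x_1,x_2,x_3 & & \text{of degree }\epsilon_0,\\[2pt]
v_j & (j\in J) & \text{of degree }\epsilon_j,\\[2pt]
y_{j,s} & (j\in J,~1\le s\le m)
& \text{of degree }\epsilon_0+\epsilon_j+s\alpha,\\[2pt]
z_\tau & (\tau\in\Theta)
& \text{of degree }\epsilon_0+\sum_{j\in\tau}\epsilon_j+m\alpha+\beta.
\end{array}
$$
We turn this grading into an action of $T$, by means of the
homomorphism to the weight lattice which is the identity on $\bZ\Pi$
and satisfies
$$
\epsilon_j\mapsto 100\,(5^{n+1}+5^j)\cdot2\rho\qquad(0\le j\le n).
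$$
All variables have regular dominant weights. So $Y=\Spec(A)$ is a
$T$-module, the weight spaces of $A$ are finite-dimensional, and
Corollary \ref{serre} applies.

\begin{lemma}\label{weights}
Let $w$ be one of the variables, and let $\gamma\in\Pi\cup\{0\}$. If
the weight of a monomial $M$ is that of $w$ minus $\gamma$, then
$\deg(M)=\deg(w)-\gamma$.
\end{lemma}

\begin{proof}
For a monomial $M$ of degree $\sum p_j\epsilon_j+\sigma$, where
$\sigma\in\bN\Pi$, put
$$
\nu(M)=\Big(\sum_jp_j\Big)5^{n+1}+\sum_jp_j5^j,\qquad
h(M)=\hgt(\sigma).
$$
Let $H=100\hgt(2\rho)$. Comparing heights in our assumption, we obtain
$$
H\nu(M)+h(M)=H\nu(w)+h(w)-\hgt(\gamma).
$$
Since $h(M)\ge0$ and $h(w)\le5$, this implies
$\nu(M)\le\nu(w)<5^{n+2}$. Thus $\sum p_j\le4$. So $M$ is a product of
at most four variables, and $h(M)\le20$. The displayed equality now
forces $\nu(M)=\nu(w)$. The $p_j$ are digits of $\nu(M)$ in base $5$,
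and likewise for $w$. Hence $M$ and $w$ have the same degree in
$\bZ^{n+1}$. Their degrees in $\bZ\Pi$ then differ by $\gamma$.
\end{proof}

\begin{proposition}\label{equations}
The scheme $\M_Y$ is defined in the affine space with coordinates
$$
a_j\in k^3~~(j\in J),\qquad c_{j,s}~~(j\in J,~2\le s\le m),\qquad
b_{\tau j}~~(\tau\in\Theta,~j\in\tau)
$$
by the equations
\begin{equation}\label{rel}
\sum_{j\in\tau}b_{\tau j}\,c_{j,2}\cdots c_{j,m}\,a_j=0
\qquad(\tau\in\Theta).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{weights}, we may compute the spaces $\Der(A)_{-\gamma}$,
$\gamma\in\Pi$, by using degrees instead of weights. They vanish for
$\gamma\ne\alpha,\beta$, and all of them kill the $x_i$ and the $v_j$.
A monomial whose degree contains $\epsilon_0$ once is the product of
one of the variables $x_i$, $y_{j,s}$, $z_\tau$ with a monomial in the
$v_j$. It follows that the elements of $\Der(A)_{-\alpha}$ are given by
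$$
D_\alpha(y_{j,1})=v_j\,a_j(x),\qquad
D_\alpha(y_{j,s})=c_{j,s}\,y_{j,s-1}~~(s\ge2),\qquad
D_\alpha(z_\tau)=0,
$$
where $a_j\in k^3$ is viewed as a linear form in $x_1,x_2,x_3$.
Likewise, the elements of $\Der(A)_{-\beta}$ are given by
$$
D_\beta(y_{j,s})=0,\qquad
D_\beta(z_\tau)=\sum_{j\in\tau}b_{\tau j}\,y_{j,m}
\prod_{i\in\tau,\,i\neq j}v_i.
$$

We now write down the Serre relations, with coefficients in any
algebra $C$. Let $A'\subset C\otimes A$ be the $C$-subalgebra
generated by all variables except the $z_\tau$. The derivations that
kill $A'$ and send each $z_\tau$ to $A'$ form an abelian Lie algebra.
It contains $D_\beta$, and it is normalized by $D_\alpha$, since
$D_\alpha$ preserves $A'$ and kills the $z_\tau$. Therefore
$\ad(D_\beta)^2(D_\alpha)=0$.

So the only relation to be imposed is $\ad(D_\alpha)^m(D_\beta)=0$.
(If $\alpha$ and $\beta$ are orthogonal, their two Serre relations
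coincide.) Its left-hand side kills $A'$, and sends $z_\tau$ to
$$
D_\alpha^mD_\beta(z_\tau)=\Big(\prod_{i\in\tau}v_i\Big)
\sum_{j\in\tau}b_{\tau j}\,c_{j,2}\cdots c_{j,m}\,a_j(x).
$$
We conclude by Corollary \ref{serre}.
\end{proof}

\begin{lemma}\label{sing}
Every closed point $X$ of $\M_Y$ is a normal variety with rational
singularities, which is nonsingular outside one $G$-fixed point.
\end{lemma}

\begin{proof}
By \cite{Pop86}, an affine $G$-scheme $X$ is a normal variety with
rational singularities if and only if $X//U$ is. Here $X//U$ is an
affine space.

The total degree in $\epsilon_0,\ldots,\epsilon_n$ is a positive
grading of $A$, preserved by all $D_\alpha$ and $D_\beta$. So the
universal $G$-algebra $R$ over $k[\M_Y]$ inherits a $G$-invariant
grading by $\bN$, with $k[\M_Y]$ in degree zero. That is,
$\Spec(R)\to\M_Y$ is a flat family of cones. The locus where this
morphism is not smooth is closed and stable under $\bG_m$. It defines
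a closed subset of $\Proj(R)$, whose image $\Sigma$ in $\M_Y$ is
closed, by properness.

The set $\Sigma$ consists of those $X$ that have a singular point
other than the apex of the cone. It is stable under $T$. By Step 2 of
the proof of Theorem \ref{main}, the complement of the apex in $X_0$
is $G\times^{B^-}(Y\setminus\{0\})$, which is nonsingular. So $\Sigma$
does not contain the vertex of $\M_Y$, and hence is empty.
\end{proof}


\subsection{The universality theorem}

\begin{theorem}\label{murphy}
Let $G$ be a connected reductive group of semisimple rank at least
two, and $Z$ an affine scheme of finite type over $\bQ$. Then there
exist a multiplicity-finite $T$-module $Y$, a subgroup
$\Gamma\simeq\GL(3)\times\bG_m^d$ of $\Aut^T(Y)$, and a
$\Gamma$-stable open subscheme $\Omega\subseteq\M_Y$ such that:

\noindent
(i) $\Omega$ is $\Gamma$-equivariantly isomorphic to
$\Gamma\times Z_k$.

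\noindent
(ii) Two closed points of $\Omega$ are isomorphic as $G$-varieties if
and only if they have the same image in $Z_k$.

\noindent
(iii) All closed points of $\M_Y$ are normal varieties, with at most
one singular point; the latter is a rational singularity.
\end{theorem}

\begin{proof}
Take the configuration of Lemma \ref{staudt} and the associated
$T$-module $Y$. Then (iii) is Lemma \ref{sing}.

(i) Let $\Gamma$ be the group consisting of the linear changes of
$x_1,x_2,x_3$, combined with rescalings of the $z_\tau$ and of all the
$y_{j,s}$ except $y_{4,1}$. We use the coordinates of Proposition
\ref{equations}. Consider the open subscheme where any three of
$a_1,a_2,a_3,a_4$ form a basis. At any $C$-point of it, there is a
unique $g\in\GL(3,C)$ such that $ga_4=(1,1,1)$, and that $ga_1$,
$ga_2$, $ga_3$ are multiples of the respective standard basis vectors.
Let $\Omega$ be the open subscheme where, in addition, the following
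are invertible: the coordinate of index $\iota(j)$ of each $ga_j$,
each $c_{j,s}$, and each $b_{\tau j}$ such that $j$ is the first
element of $\tau$. Then $\Omega$ is stable under $\Gamma$. Let
$\Omega_1$ be its closed subscheme where $g$ is the identity and all
these invertible functions equal $1$.

Any $C$-point of $\Omega$ is moved into $\Omega_1$ by a unique element
of $\Gamma(C)$. Namely, the component in $\GL(3)$ is determined by
$g$. The scalars on the $y_{j,1}$, $j\neq4$, are then determined by
normalizing the $a_j$. Those on $y_{j,2},\ldots,y_{j,m}$ are
determined successively by normalizing $c_{j,2},\ldots,c_{j,m}$, and
those on the $z_\tau$ by normalizing the first $b_{\tau j}$. Thus,
$\Omega\simeq\Gamma\times\Omega_1$. By \eqref{rel}, the $C$-points of
$\Omega_1$ are exactly the realizations over $C$ in the sense of
Definition \ref{conf}. So $\Omega_1\simeq Z_k$, by Lemma \ref{staudt}.

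(ii) By Theorem \ref{ab}, it suffices to show that two closed points
of $\Omega_1$ in the same orbit of $\Aut^T(Y)$ are equal. Apply Lemma
\ref{weights} with $\gamma=0$. It shows that the span of $x_1,x_2,x_3$
is a weight space of $A$, as are the lines $kv_j$ and $ky_{j,1}$. So
any element of $\Aut^T(Y)$ transforms the $a_j$ by a common linear
map, followed by a rescaling of each of them. If both points lie in
$\Omega_1$, then this linear map preserves the four lines of the
standard frame, and hence is a scalar. By the normalization of
coordinates, the two points have the same vectors $a_j$. These
determine the $t_i$, and hence the point of $Z_k$.
\end{proof}

Recall from \cite{Vak06} that a \emph{singularity type} is a class of
pointed schemes, for the equivalence relation generated by smooth
morphisms. Denote by $\Hilb^G_h(V)$ the invariant Hilbert scheme of
closed $G$-stable subschemes of a $G$-module $V$, with multiplicities
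given by the function $h$.

\begin{corollary}\label{types}
Let $G$ have semisimple rank at least two.

\noindent
(i) The singularity types that occur at closed points of the schemes
$\M_Y$, where $Y$ is a $T$-module, are exactly those that occur at
closed points of the schemes $Z_k$, where $Z$ is of finite type
over $\bQ$.

\noindent
(ii) Each of them occurs on some $\Hilb^G_h(V)$, at a point
representing a normal variety $X$ such that $k[X]^U$ is a polynomial
ring, and that $X$ has at worst one rational singular point.
\end{corollary}

\begin{proof}
(i) All these types occur, by Theorem \ref{murphy}. Conversely, $\M_Y$
is defined by the commutativity and associativity relations between
the $m_{\lambda,\mu}^\nu$. If $Y$ is a $T$-module, these relations
have rational coefficients in suitable bases, so that $\M_Y$ is
defined over $\bQ$.

(ii) Take $Y$ as in Theorem \ref{murphy}, with Hilbert function $h$.
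Let $V$ be the $G$-module whose space of $U$-coinvariants is $Y$. By
\cite[Theorems 1.9, 1.12]{AB05}, $\M_Y$ is the fiber at $Y$ of a
morphism from an open subscheme of $\Hilb^G_h(V)$ to $\Hilb^T_h(Y)$.
The latter scheme is a reduced point, since a surjection between
locally free modules of the same finite rank is bijective. So $\M_Y$
is open in $\Hilb^G_h(V)$.
\end{proof}


\section{Universality in complexity one}

The \emph{complexity} of a $G$-variety $X$ of type $Y$ is the
transcendence degree of the field $k(X)^B=k(Y)^T$. In complexity zero,
$\M_Y$ contains only finitely many $T$-orbits, whether or not $Y$ is
normal \cite[Corollary 3.4]{AB05}. In the next case, the whole of
$\M_Y$ can be prescribed.

\begin{theorem}\label{cone}
Let $G=\SL(2)\times\bG_m$. For any non-zero finite-dimensional vector
space $W$ and any proper homogeneous ideal $\cJ\subset\Sym(W^*)$,
there exists a multiplicity-finite $T$-variety $Y$ of dimension three
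and complexity one, such that
$$
\M_Y\simeq\Spec(\Sym(W^*)/\cJ).
$$
\end{theorem}

\begin{proof}
We first construct $Y$, and then determine $\M_Y$ by localization.

\medskip

\noindent
\emph{Step 1.} Choose $m\ge1$ such that $\cJ$ is generated in degrees
at most $m$. Let $r=\dim W$ and $N=(m+1)^r$. We identify $W$ with the
subspace of $k[x]$ spanned by the $x^{(m+1)^i}$, $1\le i\le r$. By the
uniqueness of expansions in base $m+1$, the multiplication
$\Sym^j(W)\to k[x]$ is injective for $j\le m$. For these $j$, let
$$
W_j\subseteq\Sym^j(W)\subset k[x]
$$
be the annihilator of $\cJ_j$. Then $W_0=k$. Moreover, given
$f\in C\otimes W$, we have $f^j\in C\otimes W_j$ if and only if all
elements of $\cJ_j$ vanish at $f$.

Let $T$ act on $k[x,e,s]$ as follows: $x$ is invariant, $e$ has weight
the simple root $\alpha$, and $s$ has weight the identity character of
$\bG_m$. For $0\le n\le md$, let $\widetilde A_{n,d}\subset k[x]$ be
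the space of polynomials of degree at most $N(md-n)$. Then
$$
\widetilde A=\bigoplus_{0\le n\le md}\widetilde A_{n,d}\,e^ns^d
$$
is spanned by the monomials in a rational polyhedral cone, so it is a
finitely generated algebra. Define subspaces
$A_{n,d}\subseteq\widetilde A_{n,d}$ by
$$
A_{0,0}=A_{m,1}=k,\qquad A_{2m-2j,2}=W_j~~(0\le j\le m),\qquad
A_{n,d}=\widetilde A_{n,d}~~(d\ge3),
$$
all others being zero. Then $A=\bigoplus A_{n,d}\,e^ns^d$ is a
subalgebra of finite codimension in $\widetilde A$, and hence is
finitely generated. Its weight spaces are finite-dimensional, and its
fraction field is $k(x,e,s)$. So $Y=\Spec(A)$ is a variety of
dimension three, with $k(Y)^T=k(x)$.

\medskip

\noindent
\emph{Step 2.} Let $V=V(\alpha)$ be the adjoint module of $\SL(2)$,
with highest weight vector $e$, and let $\kappa\in\Sym^2(V)$ be a
non-zero invariant. Then
$$
\Sym(V)=k[\kappa]\otimes\bigoplus_{n\ge0}H_n,
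$$
where $H_n\simeq V(n\alpha)$ is the space of harmonic polynomials,
generated by $e^n$. Products of these spaces are given by
\begin{equation}\label{harm}
H_nH_{n'}=\bigoplus_{j=0}^{\min(n,n')}\kappa^jH_{n+n'-2j}.
\end{equation}
Indeed, the inclusion from left to right follows from the
Clebsch--Gordan rule and a comparison of degrees. All summands occur,
since the product of Legendre polynomials $P_nP_{n'}$ contains each
$P_{n+n'-2j}$, $0\le j\le\min(n,n')$, with a positive coefficient
\cite{Ada78}.

Let $R$ be a $G$-algebra of type $Y$ over $C$. The non-zero elements
of the spaces $A_{0,d}s^d$ are invariant under $\SL(2)$. So they act
on $R=C\otimes\bigoplus A_\lambda\otimes V(\lambda)$ through the
multiplication of $A$, and hence injectively. By inverting them, we
embed $R$ into a $G$-algebra $R'$ such that
$$
(R')^U=K[e],\quad\text{where } K=C\otimes k(x)[s,s^{-1}].
$$
The $K$-algebra $R'$ is generated by $V$. The image $f$ of $\kappa$ in
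$R'$ is invariant under $G$, so that $f\in C\otimes k(x)$. The
resulting map
$$
R_f=(K\otimes\Sym(V))/(\kappa-f)\to R'
$$
is bijective on $U$-invariants, and hence is an isomorphism. It
identifies $R$ with the $G$-submodule of $R_f$ generated by
$C\otimes A$.

Thus, $\M_Y(C)$ is the set of those $f\in C\otimes k(x)$ such that
this submodule of $R_f$ is a subalgebra. By \eqref{harm}, the
condition is that
\begin{equation}\label{closed}
f^jA_{n,d}\,A_{n',d'}\subseteq C\otimes A_{n+n'-2j,\,d+d'}
\qquad(0\le j\le\min(n,n'))
\end{equation}
for all $n,d,n',d'$.

\medskip

\noindent
\emph{Step 3.} If $d=0$ or $d'=0$, then \eqref{closed} is automatic.
For $d=d'=1$, it says that $f^j\in C\otimes W_j$ for all $j\le m$.
Equivalently, $f$ lies in $C\otimes W$, and $\cJ$ vanishes at $f$. If
this holds, then $f$ is a polynomial in $x$ of degree at most $N$. The
left-hand side of \eqref{closed} then consists of polynomials of
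degree at most
$$
jN+N(m(d+d')-n-n')\le N\big(m(d+d')-(n+n'-2j)\big).
$$
So \eqref{closed} holds whenever $d+d'\ge3$. We have identified
$\M_Y(C)$ with the set of zeros of $\cJ$ in $C\otimes W$,
functorially in $C$.
\end{proof}

For these varieties, $\Aut^T(Y)$ has dimension at most five. Indeed,
it acts on the field $k(x)$ through $\mathrm{PGL}(2)$. An element
acting trivially there multiplies each weight space of $A$ by a
rational function of $x$, which must be constant since the weight
space is finite-dimensional. So this element comes from $T$. Together
with Theorem \ref{ab}, this shows that the isomorphism classes of
$G$-varieties of a fixed type depend on arbitrarily many parameters,
already in complexity one.


\end{document}
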